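\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\lM}{\overline{\mathcal M}}
\newcommand{\HL}{M_{\mathrm{HL}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Maximal estimates for triangle averages]{Maximal estimates for triangle averages\\ in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bilinear maximal operator given by averaging over equilateral triangles in $\R^2$ with one vertex pinned. We show that it maps $L^p\times L^q$ to $L^r$ if and only if $1/r=1/p+1/q$, $2/p+1/q<1$, and $1/p+2/q<1$. We also determine, up to the boundary, the $L^p$ improving range of its local version. Both results hold for a general class of pairs of plane curves.
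\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma_1,\gamma_2$ be curves in $\R^2$, smooth on a neighborhood of a compact interval $\mathbb J$. For continuous functions $f,g$ we form the bilinear average
\[
T(f,g)(x,t)=\int_{\mathbb J} f(x-t\gamma_1(s))\,g(x-t\gamma_2(s))\,ds,\qquad t>0.
\]
We require that both curves have nonvanishing curvature, and that neither is tangent to the chord from $\gamma_1(s)$ to $\gamma_2(s)$. That is, for $s\in\mathbb J$ and $j=1,2$,
\begin{align}
\det\big(\gamma_j'(s),\gamma_j''(s)\big)&\neq0,\label{curv}\\
\det\big(\gamma_j'(s),\gamma_1(s)-\gamma_2(s)\big)&\neq0.\label{trans}
\end{align}
For the sharpness of our estimates we also ask that
\begin{equation}\label{noncol}
\det\big(\gamma_1(s),\gamma_2(s)\big)\neq0\quad\text{for some } s\in\mathbb J.
\end{equation}
The subject of this paper is the maximal operator
\[
\cM(f,g)(x)=\sup_{t>0}|T(f,g)(x,t)|.
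\]

The main example is $\gamma_1(s)=e^{is}$, $\gamma_2(s)=\zeta e^{is}$, $\mathbb J=[0,2\pi]$, where $\R^2$ is identified with $\mathbb C$. Then $T$ averages over the rotations about $x$ of a triangle similar to the one with vertices $0,1,\zeta$. Our three conditions say that this triangle is nondegenerate and has no right angle at $1$ or at $\zeta$. For $\zeta=e^{i\pi/3}$, $\cM$ is the planar \emph{maximal triangle averaging operator}.

The linear theory begins with the theorems of Stein \cite{Stein76} ($d\ge3$) and Bourgain \cite{B} ($d=2$), by which the spherical maximal operator is bounded on $L^p(\R^d)$ exactly for $p>d/(d-1)$. The $L^p$ improving range of the local circular maximal operator was found by Schlag \cite{Schlag} and Schlag and Sogge \cite{SS}. For nondegenerate curves in $\R^3$ the optimal range is due to Ko, Lee, and Oh \cite{KLO} and to Beltran, Guo, Hickman, and Seeger \cite{BGHS}. Gan, Oh, and Shin \cite{GOS} recently obtained it in all dimensions.

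Planar triangle averages with a fixed $t$ were studied by Greenleaf, Iosevich, Krause, and Liu \cite{GIKL}. Palsson and Sovine \cite{PS} considered them in $\R^d$ and raised the problem of finding the exponents for which the maximal operator is bounded. Cook, Lyall, and Magyar \cite{CLM} made progress in high dimensions, and the recent work of Iosevich, Palsson, and Pham \cite{IPP} contains further maximal estimates. That work uses Sobolev bounds with a gain of $(d-3)/2$ derivatives, which is no gain in the plane. Necessary conditions for the degenerate planar triangle $\zeta=-1$ were given by Bhojak, Choudhary, Shrivastava, and Shuin \cite{BCSS}.

In the plane, H\"older's inequality and Bourgain's theorem give $\cM:L^p\times L^q\to L^r$ for $1/r=1/p+1/q<1/2$, while Stein's example forces $p,q>2$. To our knowledge nothing was known between these two ranges. On the diagonal $p=q$ this leaves $2<p\le4$. It turns out that neither range is the right one, and the threshold on the diagonal is $3$.

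\begin{thm}\label{main}
Let $\gamma_1,\gamma_2$ satisfy \eqref{curv}, \eqref{trans}, and \eqref{noncol}, and let $0<p,q,r\le\infty$. The estimate
\begin{equation}\label{main-est}
\|\cM(f,g)\|_{L^r(\R^2)}\le C\|f\|_{L^p(\R^2)}\|g\|_{L^q(\R^2)}
\end{equation}
holds for some constant $C$ if and only if
\begin{equation}\label{range}
\frac1r=\frac1p+\frac1q,\qquad \frac2p+\frac1q<1,\qquad \frac1p+\frac2q<1.
\end{equation}
\end{thm}

We also treat the local operator $\lM(f,g)(x)=\sup_{1\le t\le2}|T(f,g)(x,t)|$. Let $\mathcal P$ be the set of $(a,b,c)\in[0,\infty)^3$ such that
\begin{equation}\label{poly}
\tfrac12(a+b)\le c\le a+b,\quad a+b+\max(a,b)\le1,\quad a+b+2\max(a,b)\le1+c.
\end{equation}

\begin{thm}\label{local}
Under the same hypotheses on the curves, $\lM$ is bounded from $L^p\times L^q$ to $L^r$ if $(1/p,1/q,1/r)$ is in the interior of $\mathcal P$. It is unbounded if $(1/p,1/q,1/r)\notin\mathcal P$.
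\end{thm}

The positive parts of both theorems do not use \eqref{noncol}. They therefore hold for real $\zeta\ne0,1$ as well, although we make no claim of sharpness there. Theorem \ref{local} is false for the right triangles excluded by \eqref{trans} (see Remark \ref{right}). We do not know whether Theorem \ref{main} holds for them.

Our formulation with measures follows Ko, Lee, and Oh \cite{KLO}. They replace the supremum in $t$ by integration against a fractal measure in space-time. They then show that, against such a measure, averages over \emph{separated} arcs jointly satisfy an estimate below the critical exponent of the linear problem \cite[Proposition 3.1]{KLO}. In their work this estimate serves to close an induction on scales, and the final exponent is dictated by the contribution of a single short arc. In the operator $T$ the separation is built in, since the two moving vertices always travel along transversal arcs. So there is no single-arc term, and the gain from separation determines the answer. The task is to find this gain exactly.

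The multilinear restriction theorem, which is used in \cite{KLO}, would call for three arcs in the plane, and we have only two. We instead regard the average over one arc as a weight for the other. This weight is a superposition of measures on cones, each cone consisting of the curves through one point. By \eqref{trans} the other average has the full $L^2$ smoothing of order $1/2$ on each cone. This is an analytic version of a classical device in incidence geometry, namely that circles through a common point behave like lines. We apply it at a frequency at which the smaller of the two averages jumps, in the spirit of the high--low method of Guth, Solomon, and Wang \cite{GSW}. Only the linear averages are decomposed in frequency, so we need no smoothing property of $T$ itself.

\medskip
\noindent\emph{Structure of the paper.}
Section \ref{sec2} reduces the positive results to two level set estimates and formulates the underlying inequality for $2$-dimensional measures. That inequality is proved in Section \ref{sec3}. In Section \ref{sec4} we derive the level set estimates and construct the examples.

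\section{Reductions and preliminaries}\label{sec2}

Until Section \ref{sec:nec} we assume only \eqref{curv} and \eqref{trans}, and we take all suprema over rational $t$. This changes nothing for continuous functions. It also makes the maximal functions of measurable functions measurable and insensitive to null sets.

\medskip
\noindent{\bf Notation.}
We write $X\lesssim Y$ if $X\le CY$, where $C$ may depend on the curves, on fixed cutoff functions, on the exponents, and on $\varepsilon$. For $m\in\Z^2$ let $Q_m=m+[0,1]^2$. Fix a smooth function $\beta$ supported in $\{|\xi|\le2\}$ and equal to $1$ on $\{|\xi|\le1\}$, and set
\[
\widehat{S_kF}(\xi)=\beta(2^{-k}\xi)\widehat F(\xi),\qquad P_k=S_k-S_{k-1},\qquad \Pi_k=S_k-S_0.
\]
Let $\HL$ be the Hardy--Littlewood maximal operator and let $w(x)=(1+|x|)^{-3}$. We have
\begin{equation}\label{w}
w*|F|\le\|F\|_1,\qquad w*|F|\lesssim \HL F.
\end{equation}
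Moreover, $w*|F|$ takes comparable values at points within bounded distance of each other.

\subsection{Localization and the linear estimates}
Since $T$ is a positive operator, a finite partition of unity allows us to replace the measure $\chi_{\mathbb J}\,ds$ by $\psi\,ds$, where $\psi\in \mathrm C_c^\infty(J)$ is nonnegative, $\int\psi\le1$, and $J$ is a short open interval. We take $J$ so short that \eqref{curv} holds on $J$, the direction of each $\gamma_j'$ varies by less than $\pi/2$ on $J$, and
\begin{equation}\label{sep}
\big|\det\big(\gamma_j'(s),\gamma_1(s_1)-\gamma_2(s_2)\big)\big|\gtrsim1,\qquad s,s_1,s_2\in J,\quad j=1,2.
\end{equation}
We keep the symbols $T,\cM,\lM$ for the localized operators. For $\phi\in \mathrm C_c^\infty(J)$ put
\[
A_j[\phi]F(x,t)=\int F(x-t\gamma_j(s))\phi(s)\,ds,\qquad A_j=A_j[\psi].
\]
For any measurable sets $E_1,E_2$,
\begin{equation}\label{min}
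T(\chi_{E_1},\chi_{E_2})\le\min\big(A_1\chi_{E_1},A_2\chi_{E_2}\big)\le1.
\end{equation}

We use the following known results on curves with nonvanishing curvature. See \cite{B,Sogge,MSS} for (a) and (b), and \cite{Schlag,SS} for (c).

\begin{thm}\label{linear}
Let $j=1,2$.
\begin{enumerate}
\item[(a)] $\|\sup_{t>0}|A_jF(\cdot,t)|\|_p\lesssim\|F\|_p$ for $2<p\le\infty$.
\item[(b)] For some $\kappa>0$, $\|\sup_{1\le t\le2}|A_jP_kF(\cdot,t)|\|_4\lesssim2^{-\kappa k}\|P_kF\|_4$ for all $k\ge1$.
\item[(c)] $\|\sup_{1\le t\le2}|A_jF(\cdot,t)|\|_r\lesssim\|F\|_p$ if $(1/p,1/r)$ is in the interior of the triangle with vertices $(0,0)$, $(1/2,1/2)$, $(2/5,1/5)$.
\end{enumerate}
\end{thm}

By \eqref{min} and (a), for every $\varepsilon>0$,
\begin{equation}\label{lin-level}
\big|\{\cM(\chi_{E_1},\chi_{E_2})>\tau\}\big|\lesssim\tau^{-2-\varepsilon}\min(|E_1|,|E_2|).
\end{equation}

\subsection{Reduction to level set estimates}
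Fix a ball $\mathbb B$ so large that $x-t\gamma_j(s)\in\mathbb B$ for $x\in Q_0$, $t\in[1,2]$, $s\in \supp\psi$, and $j=1,2$. The next proposition is proved in Section \ref{sec:suff}.

\begin{prop}\label{level}
Let $\varepsilon>0$ and $0<\tau<1$, and let $E_1,E_2$ have finite positive measure. Then
\begin{equation}\label{glob-level}
\big|\{\cM(\chi_{E_1},\chi_{E_2})>\tau\}\big|\lesssim\tau^{-\frac32-\varepsilon}|E_1|^{\frac12}|E_2|^{\frac12}.
\end{equation}
If $E_1,E_2\subset\mathbb B$, then also
\begin{equation}\label{loc-level}
\big|\{\lM(\chi_{E_1},\chi_{E_2})>\tau\}\big|\lesssim\tau^{-3-\varepsilon}\big(|E_1||E_2|\big)^{1-\varepsilon}.
\end{equation}
\end{prop}

\begin{lem}\label{reduce}
Proposition \ref{level} implies the positive parts of Theorems \ref{main} and \ref{local}.
\end{lem}

For the proof we recall the bilinear Marcinkiewicz theorem \cite{J,GLLZ} in the following form. Fix $\delta\ge0$. Suppose that a positive bilinear operator is of restricted weak type $(p,q,r)$, with $1/r=1/p+1/q-\delta\in(0,1)$, for all $(1/p,1/q)$ in an open subset of $(0,1)^2$. Then it is of strong type for the same exponents, with bounds depending only on the exponents and the restricted weak type constants. We apply this to $T(f,g)(x,\mathbf t(x))$, uniformly in the measurable function $\mathbf t$.

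\begin{proof}[Proof of Lemma \ref{reduce}]
Assume \eqref{range}. If $p$ or $q$ is infinite, \eqref{main-est} follows from Theorem \ref{linear}(a). The remaining pairs $(1/p,1/q)$ form an open set on which $r>3/2$, so restricted weak type is enough. By symmetry let $p\le q$, and put $\vartheta=r/p\in[1/2,1)$. Take the geometric mean of \eqref{lin-level} and \eqref{glob-level} with weights $2\vartheta-1$ and $2-2\vartheta$. This gives
\[
\big|\{\cM(\chi_{E_1},\chi_{E_2})>\tau\}\big|\lesssim\tau^{-1-\vartheta-\varepsilon}|E_1|^{r/p}|E_2|^{r/q}.
\]
The condition $2/p+1/q<1$ is the same as $1+\vartheta<r$. Since only $\tau<1$ matters, this proves the restricted weak type estimate.

We turn to Theorem \ref{local}. First we observe that $\mathcal P$ is the convex hull of
\[
O=(0,0,0),\quad V_1=(\tfrac12,0,\tfrac12),\quad V_2=(\tfrac25,0,\tfrac15),\quad V_3=(\tfrac13,\tfrac13,\tfrac13),\quad V_4=(\tfrac13,\tfrac13,\tfrac23)
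\]
and the reflections of $V_1,V_2$ in the plane $a=b$. Indeed, the part of $\mathcal P$ with $a\ge b$ lies over the triangle with vertices $(0,0),(\frac12,0),(\frac13,\frac13)$. Its upper boundary $c=a+b$ is the triangle $OV_1V_4$. Its lower boundary $c=\max(\frac{a+b}2,3a+b-1)$ consists of the triangles $OV_2V_3$ and $V_1V_2V_3$.

Let $\mathcal R$ be the set of $(a,b,c)$ with $a,b\ge0$ and $c>0$ for which
\[
\tau\,\big|\{x\in Q_0:\lM(\chi_{E_1},\chi_{E_2})(x)>\tau\}\big|^c\lesssim|E_1|^a|E_2|^b,\qquad E_1,E_2\subset\mathbb B,\quad \tau>0.
\]
This set is convex. By \eqref{min} and Theorem \ref{linear}(c), its closure contains $O,V_1,V_2$ and their reflections. The closure contains $V_3$ by \eqref{loc-level}, and hence $V_4$, because $|Q_0|=1$ allows us to increase $c$. A convex set contains the interior of its closure, so $\mathcal R$ contains the interior of $\mathcal P$. For $(1/p,1/q,1/r)$ in this interior, interpolation and translation give
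\[
\|\lM(f,g)\|_{L^r(Q_m)}\lesssim\|f\|_{L^p(m+\mathbb B)}\|g\|_{L^q(m+\mathbb B)}.
\]
Since $1/r\le1/p+1/q$, we conclude by taking the $\ell^r$ norm in $m$ and using H\"older's inequality.
\end{proof}

\subsection{Estimate with $2$-dimensional measures}
For a positive Borel measure $\nu$ on $\R^2\times[1,2]$ let
\[
\langle\nu\rangle=\sup_{z\in\R^3,\ \rho>0}\rho^{-2}\nu\big(\{z':|z'-z|<\rho\}\big).
\]
We call $\nu$ $2$-dimensional if $\langle\nu\rangle<\infty$. The following is our counterpart of \cite[Proposition 3.1]{KLO}.

\begin{thm}\label{broad}
Let $\nu$ be $2$-dimensional and let $F_1,F_2\in L^2(\R^2)$. Suppose that $w*|F_j|(x)\le\theta_j$, $j=1,2$, for $\nu$-almost every $(x,t)$. Then, for every integer $K\ge1$,
\[
\int\min_{j=1,2}|A_j\Pi_KF_j|^3\,d\nu\lesssim K^2\langle\nu\rangle\sum_{k=1}^K\big(\theta_2\|P_kF_1\|_2^2+\theta_1\|P_kF_2\|_2^2\big).
\]
\end{thm}

We pass from measures to maximal functions as in \cite[Lemma 2.2]{KLO}; see also \cite{OO}. Let $I_l=[2^{-l},2^{1-l}]$.

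\begin{cor}\label{broad-max}
Let $F_1,F_2\in L^2(\R^2)$ and $Y=\{\HL F_1\le\theta_1\}\cap\{\HL F_2\le\theta_2\}$. For $l\in\Z$ and $K\ge1$ put
\[
\mathcal B_l(x)=\sup_{t\in I_l}\min_{j=1,2}\big|A_j(S_{l+K}-S_l)F_j(x,t)\big|.
\]
Then
\begin{equation}\label{Bl}
\int_Y\mathcal B_l^3\,dx\lesssim K^2\sum_{k=1}^K\big(\theta_2\|P_{l+k}F_1\|_2^2+\theta_1\|P_{l+k}F_2\|_2^2\big).
\end{equation}
If in addition $F_1,F_2\in L^1(\R^2)$, then
\begin{equation}\label{B0}
\int_{\R^2}\mathcal B_0^3\,dx\lesssim K^2\big(\|F_2\|_1\|F_1\|_2^2+\|F_1\|_1\|F_2\|_2^2\big).
\end{equation}
\end{cor}

\begin{proof}
Since $\HL$ commutes with dilations, we may take $l=0$. Given a measurable $\mathbf t:Y\to[1,2]$, let $\nu$ be the image of Lebesgue measure on $Y$ under $x\mapsto(x,\mathbf t(x))$. The preimage of a ball of radius $\rho$ lies in a disc of radius $\rho$, so $\langle\nu\rangle\le\pi$. By \eqref{w}, Theorem \ref{broad} applies with $C\theta_j$ in place of $\theta_j$. Its bound does not depend on $\mathbf t$, and \eqref{Bl} follows. For \eqref{B0} we argue in the same way, with $\R^2$ in place of $Y$ and $\theta_j=\|F_j\|_1$.
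\end{proof}

\section{Bilinear estimates}\label{sec3}

In this section we prove Theorem \ref{broad}. The main step is the following estimate at a single frequency. Our hypotheses are symmetric in the two curves, so it also holds with $A_1$ and $A_2$ interchanged.

\begin{prop}\label{single}
Let $\nu$ be $2$-dimensional and let $F,G\in L^2(\R^2)$. Suppose that $w*|G|(x)\le\theta$ for $\nu$-almost every $(x,t)$. Then, uniformly in $k\ge1$,
\begin{equation}\label{single-est}
\int|A_1P_kF|^2\,|A_2\Pi_kG|\,d\nu\lesssim\theta\,\langle\nu\rangle\,\|P_kF\|_2^2.
\end{equation}
\end{prop}

\subsection{Curves through a point}
The points $(x,t)$ for which the curve $x-t\gamma_2$ passes through a given point $v$ form the cone $\{(v+t\gamma_2(s),t)\}$. We begin by restricting $A_1F$ to this cone.

\begin{lem}\label{trace}
Let $\phi\in \mathrm C_c^\infty(J)$ and $F\in\mathcal S(\R^2)$. Then, uniformly in $v\in\R^2$,
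\[
\int_1^2\!\!\int\big|A_1[\phi]F(v+t\gamma_2(s),t)\big|^2\psi(s)\,ds\,dt\lesssim\|F\|_{H^{-1/2}}^2.
\]
\end{lem}

We use H\"ormander's $L^2$ theorem for Fourier integral operators \cite[Chapter IX, \S3]{Stein93}. Let $b(y,\xi)$ be a symbol of order $0$ on $\R^2\times\R^2$, compactly supported in $y$. Let $\Phi(y,\xi)$ be real, smooth, and homogeneous of degree $1$ in $\xi$, with $\det\partial_y\partial_\xi\Phi\neq0$, on a conic neighborhood of the support of $b$. Then $F\mapsto\int e^{i\Phi(\cdot,\xi)}b(\cdot,\xi)\widehat F(\xi)\,d\xi$ is bounded on $L^2(\R^2)$.

\begin{proof}[Proof of Lemma \ref{trace}]
After a translation we may take $v=0$. Let $\Gamma$ be the set of $\xi\neq0$ which are orthogonal to $\gamma_1'(\sigma)$ for some $\sigma\in J$. By \eqref{curv} and our choice of $J$, $\Gamma$ is an open double cone, and $\sigma=\sigma(\xi)$ is unique, smooth, and homogeneous of degree $0$ on $\Gamma$. Put $h(\xi)=\gamma_1(\sigma(\xi))\cdot\xi$. Since $\gamma_1'(\sigma(\xi))\cdot\xi=0$, we have
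\begin{equation}\label{gradh}
\nabla h(\xi)=\gamma_1(\sigma(\xi)).
\end{equation}
The method of stationary phase gives
\[
\int e^{-i\gamma_1(s)\cdot\xi}\phi(s)\,ds=e^{-ih(\xi)}a(\xi)+e(\xi).
\]
Here $e$ decreases rapidly, and $a$ is a symbol of order $-1/2$, supported where $|\xi|\ge1$ and $\xi/|\xi|$ lies in a compact subset of $\Gamma$.

By the Cauchy--Schwarz inequality, the contribution of $e$ to $A_1[\phi]F(x,t)$ is at most $C\|F\|_{H^{-1/2}}$ for all $x$ and $t\in[1,2]$. On the cone, the contribution of $a$ is
\[
(2\pi)^{-2}\int e^{i\Phi(s,t,\xi)}a(t\xi)\widehat F(\xi)\,d\xi,\qquad \Phi(s,t,\xi)=t\big(\gamma_2(s)\cdot\xi-h(\xi)\big).
\]
By \eqref{gradh},
\[
\det\partial_{(s,t)}\partial_\xi\Phi=t\det\big(\gamma_2'(s),\gamma_2(s)-\gamma_1(\sigma(\xi))\big).
\]
By \eqref{sep} this does not vanish for $s\in J$, $t>0$, and $\xi\in\Gamma$. Take $\chi\in \mathrm C_c^\infty(J\times(1/2,3))$ equal to $1$ on $\supp\psi\times[1,2]$. The lemma follows from H\"ormander's theorem, applied with the symbol $\chi(s,t)a(t\xi)(1+|\xi|^2)^{1/4}$ to the function $(1-\Delta)^{-1/4}F$.
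\end{proof}

Integration over the vertex of the cone gives a weighted $L^2$ estimate.

\begin{lem}\label{weighted}
Let $\phi\in \mathrm C_c^\infty(J)$, let $F\in L^2(\R^2)$ be smooth, and let $G\ge0$. Then
\[
\int_1^2\!\!\int|A_1[\phi]F|^2\,A_2G\,dx\,dt\lesssim\|F\|_{H^{-1/2}}^2\,\sup_{m\in\Z^2}\int_{Q_m}G.
\]
\end{lem}

\begin{proof}
After the substitution $x=v+t\gamma_2(s)$, the left hand side becomes
\[
\sum_m\int_{Q_m}G(v)\int_1^2\!\!\int\big|A_1[\phi]F(v+t\gamma_2(s),t)\big|^2\psi(s)\,ds\,dt\,dv.
\]
Let $\eta\in \mathrm C_c^\infty(\R^2)$ be real and equal to $1$ on a large ball about the origin, and put $\eta_m=\eta(\cdot-m)$. For $v\in Q_m$ the inner integral is unchanged when $F$ is replaced by $\eta_mF$. By Lemma \ref{trace} it is enough to show that
\[
\sum_m\|\eta_mF\|_{H^{-1/2}}^2\lesssim\|F\|_{H^{-1/2}}^2.
\]
This is dual to $\|\sum_m\eta_mh_m\|_{H^\alpha}^2\lesssim\sum_m\|h_m\|_{H^\alpha}^2$ with $\alpha=1/2$. The latter holds for $\alpha=0,1$, because the supports of the $\eta_m$ have bounded overlap. It therefore holds for $\alpha=1/2$ by interpolation.
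\end{proof}

\subsection{Proof of Proposition \ref{single}}
Let $\lambda=2^k$ and $U=|A_1P_kF|^2A_2\Pi_kG$, which is a smooth function. Let $\Omega$ be the union of those squares $Q_m$ that contain a point at which $w*|G|\le\theta$. Then $\nu$ is carried by $\Omega\times[1,2]$.

We tile this set by cubes $\mathfrak q$ of side $\lambda^{-1}$. We have $\nu(\mathfrak q)\lesssim\langle\nu\rangle\lambda^{-2}$. The fundamental theorem of calculus, used once in each variable, gives
\[
\sup_{\mathfrak q}|U|\lesssim\lambda^3\sum_{|\alpha|\le3}\lambda^{-|\alpha|}\int_{\mathfrak q}|\partial_{x,t}^\alpha U|.
\]
Summing over $\mathfrak q$, we get
\begin{equation}\label{to-leb}
\int|U|\,d\nu\lesssim\lambda\langle\nu\rangle\sum_{|\alpha|\le3}\lambda^{-|\alpha|}\int_1^2\!\!\int_\Omega|\partial_{x,t}^\alpha U|\,dx\,dt.
\end{equation}

Next we estimate the derivatives. A derivative in $t$ acts as $-\gamma_j(s)\cdot\nabla$ under the integral defining $A_j$. So, for $|\alpha|\le3$, the function $\lambda^{-|\alpha|}\partial^\alpha_{x,t}A_1P_kF$ is a finite sum of terms
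\[
A_1[\phi]\widetilde F,\qquad \widetilde F=\lambda^{-|\alpha'|}\partial^{\alpha'}P_kF,\quad|\alpha'|=|\alpha|,
\]
with $\phi$ in a fixed finite subset of $\mathrm C_c^\infty(J)$. Each $\widetilde F$ satisfies
\begin{equation}\label{Ftilde}
\|\widetilde F\|_{H^{-1/2}}^2\lesssim\lambda^{-1}\|P_kF\|_2^2.
\end{equation}
For $|\alpha'|\le3$ the kernel of $\lambda^{-|\alpha'|}\partial^{\alpha'}\Pi_k$ is bounded by $C(w_\lambda+w)$, where $w_\lambda=\lambda^2w(\lambda\,\cdot)$. Hence
\[
\lambda^{-|\alpha|}|\partial^\alpha_{x,t}A_2\Pi_kG|\lesssim A_2\widetilde G\quad\text{on }\Omega\times[1,2],\qquad\widetilde G=\chi_{\Omega^*}\,\big((w_\lambda+w)*|G|\big).
\]
Here $\Omega^*$ is the $C$-neighborhood of $\Omega$ for a large constant $C$.

Since $\lambda\ge1$, we have $\int_{Q_m}(w_\lambda+w)(v-y)\,dv\lesssim w(m-y)$. If $Q_m$ meets $\Omega^*$, then $m$ is within bounded distance of a point at which $w*|G|\le\theta$. It follows that
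\begin{equation}\label{Gtilde}
\sup_m\int_{Q_m}\widetilde G\lesssim\theta.
\end{equation}

By the Leibniz rule and the inequality $2|yz|\le|y|^2+|z|^2$, the function $\lambda^{-|\alpha|}|\partial_{x,t}^\alpha U|$ is bounded on $\Omega\times[1,2]$ by a finite sum of terms $C|A_1[\phi]\widetilde F|^2A_2\widetilde G$. By Lemma \ref{weighted}, \eqref{Ftilde}, and \eqref{Gtilde}, each of these has integral at most $C\lambda^{-1}\theta\|P_kF\|_2^2$. Inserting this in \eqref{to-leb} proves \eqref{single-est}. \qed

\subsection{Proof of Theorem \ref{broad}}
The frequency at which Proposition \ref{single} is used is selected pointwise by the next lemma.

\begin{lem}\label{jump}
Let $a_0,\dots,a_K$ and $b_0,\dots,b_K$ be complex numbers with $a_0=b_0=0$. Then
\[
\min(|a_K|,|b_K|)^3\le8K^2\sum_{k=1}^K\big(|a_k-a_{k-1}|^2|b_k|+|b_k-b_{k-1}|^2|a_k|\big).
\]
\end{lem}

\begin{proof}
Put $\mu_k=\min(|a_k|,|b_k|)$. We may assume $\mu_K>0$. Let $k_0$ be the last index with $\mu_{k_0}\le\mu_K/2$. For some $k\in(k_0,K]$ we have $\mu_k-\mu_{k-1}\ge\mu_K/(2K)$. For this $k$, one of $|a_k-a_{k-1}|$ and $|b_k-b_{k-1}|$ is at least $\mu_K/(2K)$. Also, both $|a_k|$ and $|b_k|$ exceed $\mu_K/2$. So the $k$-th summand is at least $\mu_K^3/(8K^2)$.
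\end{proof}

We apply the lemma with $a_k=A_1\Pi_kF_1(x,t)$ and $b_k=A_2\Pi_kF_2(x,t)$. Since $\Pi_0=0$ and $\Pi_k-\Pi_{k-1}=P_k$, we obtain
\[
\min_j|A_j\Pi_KF_j|^3\le8K^2\sum_{k=1}^K\big(|A_1P_kF_1|^2|A_2\Pi_kF_2|+|A_2P_kF_2|^2|A_1\Pi_kF_1|\big).
\]
Theorem \ref{broad} follows on integrating against $\nu$ and using Proposition \ref{single} for each term. \qed

\section{Proofs of Theorems \ref{main} and \ref{local}}\label{sec4}

\subsection{Sufficiency}\label{sec:suff}
In view of Lemma \ref{reduce}, it remains to prove Proposition \ref{level}. Throughout this subsection $F_j=\chi_{E_j}$.

\subsubsection*{Decomposition}
Let $K\ge1$ be an integer, to be chosen later. For $t\in I_l$ we split
\begin{equation}\label{split}
F_j=S_lF_j+(S_{l+K}-S_l)F_j+\sum_{k>K}P_{l+k}F_j.
\end{equation}
The middle term is the one treated in Corollary \ref{broad-max}. For $t\in[1,2]$ the kernel of $F\mapsto A_jS_0F(\cdot,t)$ is bounded by $Cw$. So \eqref{w} and scaling give
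\begin{equation}\label{low}
\sup_{t\in I_l}|A_jS_lF_j(x,t)|\lesssim \HL F_j(x),\qquad \sup_{t\in I_0}|A_jS_0F_j(x,t)|\lesssim|E_j|.
\end{equation}
For the last term we introduce the exceptional set
\[
Z=\bigcup_{j=1,2}\ \bigcup_{l\in\Z}\Big\{x:\sum_{k>K}\sup_{t\in I_l}|A_jP_{l+k}F_j(x,t)|>\tau/4\Big\}.
\]

\begin{lem}\label{high}
We have $|Z|\lesssim\tau^{-4}2^{-4\kappa K}(|E_1|+|E_2|)$.
\end{lem}

\begin{proof}
Interpolation between $L^2$ and $L^\infty$ gives $\sum_l\|P_lF_j\|_4^4\lesssim|E_j|$. By Minkowski's inequality and the rescaled form of Theorem \ref{linear}(b),
\begin{align*}
\Big(\sum_l\Big\|\sum_{k>K}\sup_{t\in I_l}|A_jP_{l+k}F_j(\cdot,t)|\Big\|_4^4\Big)^{\frac14}
&\lesssim\sum_{k>K}2^{-\kappa k}\Big(\sum_l\|P_{l+k}F_j\|_4^4\Big)^{\frac14}\\
&\lesssim2^{-\kappa K}|E_j|^{\frac14}.
\end{align*}
The claim now follows from Chebyshev's inequality.
\end{proof}

\subsubsection*{Proof of \eqref{glob-level}}
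Let $X=\{\cM(F_1,F_2)>\tau\}$ and $\Lambda=|E_1|^{1/2}|E_2|^{1/2}$. If $\min_j|E_j|\le\tau^{1/2}\Lambda$, the estimate follows from \eqref{lin-level}. So we may assume
\[
\tau^{1/2}\Lambda\le|E_j|\le\tau^{-1/2}\Lambda,\qquad j=1,2.
\]
With a small constant $c_\circ>0$, set
\[
\theta_j=c_\circ\tau^{3/2}|E_j|/\Lambda,\qquad Y=\{\HL F_1\le\theta_1\}\cap\{\HL F_2\le\theta_2\}.
\]
The weak type $(1,1)$ bound for $\HL$ gives $|\R^2\setminus Y|\lesssim\tau^{-3/2}\Lambda$. By Lemma \ref{high} we can choose $K\lesssim\log(2/\tau)$ such that $|Z|\lesssim\Lambda$.

Let $x\in (X\cap Y)\setminus Z$. By \eqref{min} there are $l\in\Z$ and $t\in I_l$ such that $A_jF_j(x,t)>\tau$ for both values of $j$. Since $\theta_j\le c_\circ\tau$, \eqref{low} shows that the first term of \eqref{split} contributes at most $\tau/4$, provided $c_\circ$ is small. The last term also contributes at most $\tau/4$, because $x\notin Z$. Hence $\mathcal B_l(x)>\tau/2$. Summing \eqref{Bl} over $l$ and using Plancherel's theorem, we get
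\[
\tau^3|(X\cap Y)\setminus Z|\lesssim\sum_l\int_Y\mathcal B_l^3\,dx\lesssim K^3\big(\theta_2|E_1|+\theta_1|E_2|\big)\lesssim K^3\tau^{3/2}\Lambda.
\]
Altogether $|X|\lesssim\tau^{-3/2}(\log(2/\tau))^3\Lambda$, which implies \eqref{glob-level}. \qed

\subsubsection*{Proof of \eqref{loc-level}}
Now let $X=\{\lM(F_1,F_2)>\tau\}$, and recall that $|E_j|\lesssim1$. If $\max_j|E_j|\ge c_\circ\tau$, then \eqref{lin-level} gives $|X|\lesssim\tau^{-3-\varepsilon}|E_1||E_2|$, which suffices.

Otherwise, by the second bound in \eqref{low}, the first term of \eqref{split} with $l=0$ contributes at most $\tau/4$. Thus $\mathcal B_0>\tau/2$ on $X\setminus Z$. By \eqref{B0} and Lemma \ref{high},
\[
|X|\lesssim K^2\tau^{-3}|E_1||E_2|+\tau^{-4}2^{-4\kappa K}.
\]
We obtain \eqref{loc-level} by taking for $K$ the integer part of a large multiple of $\log\big(2+(\tau|E_1||E_2|)^{-1}\big)$. \qed

\subsection{Necessity}\label{sec:nec}
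We return to the operators of the introduction, with $t$ real, and we assume \eqref{noncol}. By monotone convergence, an estimate for continuous functions extends to nonnegative lower semicontinuous ones. All test functions below are of this kind.

\subsubsection*{Normalization}
The function $\det(\gamma_1,\gamma_1')$ cannot vanish on an interval. Otherwise its derivative $\det(\gamma_1,\gamma_1'')$ would vanish there too. Since $\gamma_1'$ and $\gamma_1''$ are linearly independent, $\gamma_1$ would be zero on that interval, contrary to \eqref{curv}.

So there is an interior point $s_\circ$ of $\mathbb J$ at which $\det(\gamma_1,\gamma_2)$ and $\det(\gamma_1,\gamma_1')$ are both nonzero. By \eqref{trans}, the vectors $\gamma_1(s_\circ)-\gamma_2(s_\circ)$ and $\gamma_1'(s_\circ)$ form a basis, and $\gamma_1(s_\circ)$ is parallel to neither of them. After a linear change of variables we may therefore assume
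\[
\gamma_1(s_\circ)=(1,1),\qquad\gamma_1(s_\circ)-\gamma_2(s_\circ)\parallel(1,0),\qquad\gamma_1'(s_\circ)\parallel(0,1).
\]
For small $\rho$ and $|s-s_\circ|\le\rho$, Taylor's theorem gives
\begin{equation}\label{taylor}
\begin{aligned}
x-t\gamma_1(s)&=\big(x_1-t+\mathcal O(t\rho^2),\ x_2-t+\mathcal O(t\rho)\big),\\
x-t\gamma_2(s)&=\big(x_1+\mathcal O(t),\ x_2-t+\mathcal O(t\rho)\big).
\end{aligned}
\end{equation}
The new obstruction can be read off from these formulas. A rough choice of $t$ puts both moving points in one horizontal strip. A finer adjustment of $t$ then puts the first point in a much thinner set. Below, $C$ is a sufficiently large constant.

\begin{prop}
If \eqref{main-est} holds, then so does \eqref{range}.
\end{prop}

\begin{proof}
Dilation invariance gives $1/r=1/p+1/q$. By the symmetry of the hypotheses, it is enough to rule out $2/p+1/q\ge1$.

Suppose first that $q=\infty$, so that $p\le2$. Here we use a variant of Stein's example. Let $g=1$, and let $f(u)=|u_1|^{-1/2}\big|\log|u_1|\big|^{-1}$ for $|u_1|<1/2$ and $|u_2|<C$, with $f=0$ elsewhere. Then $f\in L^p$. For $x\in[1,2]^2$ take $t=x_1$. By \eqref{taylor}, the integrand of $T(f,g)(x,t)$ is at least $c|s-s_\circ|^{-1}\big|\log|s-s_\circ|\big|^{-1}$ near $s_\circ$. So $\cM(f,g)=\infty$ on $[1,2]^2$.

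Now let $q<\infty$. For large $L$ let $g$ be the characteristic function of $(-CL,CL)\times(-C,C)$, and let
\[
f(u)=g(u)\min\big(L,\dist(u_1,\Z)^{-1}\big)^{1/p}.
\]
Then
\begin{equation}\label{norms}
\|f\|_p\|g\|_q\lesssim(L\log L)^{1/p}L^{1/q}=L^{1/r}(\log L)^{1/p}.
\end{equation}
Given $x$ with $|x_1|\le L$ and $C\le x_2\le L$, choose $t\in[x_2,x_2+1)$ such that $x_1-t\in\Z$. Let $|s-s_\circ|\le1/t$. By \eqref{taylor}, both points $x-t\gamma_j(s)$ lie in the rectangle defining $g$. Moreover, the first coordinate of $x-t\gamma_1(s)$ is within $\mathcal O(1/t)$ of an integer. Hence
\[
\cM(f,g)(x)\gtrsim x_2^{1/p-1}\ge x_2^{-1/r}.
\]
The last inequality is where we use $2/p+1/q\ge1$. Integration gives $\|\cM(f,g)\|_r\gtrsim(L\log L)^{1/r}$. Since $1/r>1/p$, this and \eqref{norms} contradict \eqref{main-est} as $L\to\infty$.
\end{proof}

\begin{prop}
If $\lM$ is bounded from $L^p\times L^q$ to $L^r$, then $(a,b,c)=(1/p,1/q,1/r)$ satisfies \eqref{poly}.
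\end{prop}

\begin{proof}
Let $f=g$ be the characteristic function of a union of $N$ disjoint open balls of radius $C$. This gives $N^c\lesssim N^{a+b}$, so $c\le a+b$.

Let $f$ and $g$ be the characteristic functions of the open $\rho$-neighborhoods of $-\gamma_1(\mathbb J)$ and $-\gamma_2(\mathbb J)$. Then $T(f,g)(x,1)\gtrsim1$ for $|x|<\rho$. So $\rho^{2c}\lesssim\rho^{a+b}$, and letting $\rho\to0$ gives $a+b\le2c$.

In the next two examples $g$ is the characteristic function of $(-C,C)\times(-C\rho,C\rho)$. First let $f$ be the restriction of $g$ to $\{\dist(u_1,\rho\Z)<C\rho^2\}$. For $x\in[0,1]\times[1,3/2]$, choose $t\in[x_2,x_2+\rho)$ with $x_1-t\in\rho\Z$. By \eqref{taylor}, $T(f,g)(x,t)\gtrsim\rho$. So $\rho\lesssim\rho^{2a+b}$, that is, $2a+b\le1$.

Finally, let $f$ be the characteristic function of $(-C\rho^2,C\rho^2)\times(-C\rho,C\rho)$. For $1\le x_1\le2$ and $|x_2-x_1|\le\rho$, we have $T(f,g)(x,x_1)\gtrsim\rho$. So $\rho^{1+c}\lesssim\rho^{3a+b}$, that is, $3a+b\le1+c$.

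The two remaining inequalities follow by interchanging the curves.
\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{local}.

\begin{rmk}\label{right}
Condition \eqref{trans} cannot be dropped from Theorem \ref{local}. Let $\gamma_1(s)=e^{is}$ and $\gamma_2(s)=\zeta e^{is}$, where the triangle $0,1,\zeta$ has a right angle at $\zeta$. Then $\gamma_2'(0)$ is parallel to $\gamma_1(0)-\gamma_2(0)$. Let $0\le x_1\le\rho$, $|x_2|\le\rho^2$, $t=1+x_1$, and $0\le s\le\rho$. Taylor's theorem gives
\begin{align*}
x-t\gamma_1(s)&=-\gamma_1(s+x_1s-x_2)+\mathcal O(\rho^3),\\
x-t\gamma_2(s)&=-\gamma_2(0)-s\gamma_2'(0)+x_1\big(\gamma_1(0)-\gamma_2(0)\big)+\mathcal O(\rho^2).
\end{align*}
So the first point stays in a fixed set of measure $\mathcal O(\rho^4)$, and the second in a fixed set of measure $\mathcal O(\rho^3)$. For the characteristic functions of these sets, $\lM(f,g)\gtrsim\rho$ on a set of measure $2\rho^3$. Hence boundedness of $\lM$ requires $4/p+3/q\le1+3/r$. This fails near the vertex $(\frac13,\frac13,\frac13)$ of $\mathcal P$.
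\end{rmk}

\end{document}
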